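\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,bm,enumerate}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\SINR}{\mathsf{SINR}}
\newcommand{\MSE}{\mathsf{MSE}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\h}{\bm{h}}
\newcommand{\bv}{\bm{v}}
\newcommand{\w}{\bm{w}}
\newcommand{\z}{\bm{z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of optimality for two-timescale joint power control and beamforming design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This study gives a short, self-contained proof of the main result of Miretti, Cavalcante, and Sta\'nczak on two-timescale uplink design. The result states that minimum mean-square error (MMSE) beamforming under information constraints, alternated with a fixed-point power update, solves both a power minimization problem and a max-min fair problem, globally and at a geometric rate. The available derivation treats the two problems separately, through the theory of standard interference functions and contraction arguments in Hilbert's and Thompson's metrics. We replace these tools by one observation: each power update pulls the users' weighted inverse signal-to-interference-plus-noise ratios (SINRs) toward a common value. Summing a geometric series then gives the existence of a fixed point, convergence, and the rate for both algorithms at once. No fixed-point theorem is used. The proof also yields an explicit bound on the convergence factor, which is attained in an example.
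\end{abstract}

\section{Introduction}
Large-scale multiple-input multiple-output (MIMO) networks, and cell-free networks in particular, cannot afford to recompute all transmit powers for every channel realization \cite{marzetta,demir}. It is natural to run them on two timescales. The beamformers follow the instantaneous channel state information (CSI) available at each processing unit, while the powers, and the rules that turn CSI into beamformers, follow the channel statistics.

Miretti, Cavalcante, and Sta\'nczak \cite{source} showed that this infinite-dimensional design problem can be solved exactly when performance is measured by the use-and-then-forget (UatF) bound. They gave one algorithm for power minimization and one for max-min fairness. Each takes a few lines to describe, but their analysis draws on a considerable amount of outside theory. In this study we prove the same guarantees directly.

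\subsection{Conventional convergence arguments}
The derivation in \cite{source} eliminates the beamformers, shows that the resulting power update is a positive concave mapping, and deduces that it is a standard interference mapping. The argument then splits in two.
\begin{itemize}
\item For power minimization, convergence comes from Yates's theorem \cite{yates}. The geometric rate comes from Piotrowski and Cavalcante \cite{piotrowski}, who establish a local contraction in Thompson's metric and transfer the estimate to a norm.
\item For max-min fairness, the existence of a fixed point and convergence come from Nuzman's theorem \cite{nuzman}, or from Krause's nonlinear Perron theorem \cite{krause86}. These rest on contraction in Hilbert's projective metric. The rate is taken from \cite{krause15}.
\end{itemize}
The later work on statistical max-min power control in \cite{beyond} also relies on the arguments of \cite{nuzman}.

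\subsection{Main contribution and related approaches}
Instead of measuring the distance between power vectors, we follow the SINRs along a single run of the algorithm. The idea is easiest to see for fixed beamformers. The update is then $\p^+=T(\p)/\lambda$, where $T(\p)=\mathbf{C}\p+\mathbf{d}$ has nonnegative coefficients and $\lambda$ is a normalization constant. The ratio $r_k:=T_k(\p)/p_k$ is the weighted inverse SINR of user $k$, and its value after the update is
\begin{equation}\label{eq:average}
r_k^+=\sum_{j}\frac{C_{kj}p_j}{T_k(\p)}\,r_j+\frac{d_k}{T_k(\p)}\,\lambda .
\end{equation}
The weights sum to one. Hence every user averages the old ratios with the \emph{same} number $\lambda$, which is weighted by that user's share of noise, and the ratios must draw together. We show that this mechanism survives the optimization of the beamformers. The rule for choosing $\lambda$ plays almost no role, so one proof covers both algorithms.

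The ingredients have classical sources. Bracketing an eigenvalue by the ratios $r_k$ is due to Collatz \cite{collatz}. Shrinking a range by averaging is the Markov--Doeblin argument for stochastic matrices \cite{seneta}; it has counterparts in Hopf's oscillation inequality (see \cite{eveson}) and in value iteration \cite{white,odoni}. Inequality \eqref{eq:key} below is a standard consequence of concavity, and it is also the starting point of the contraction estimate in \cite{piotrowski}. Proposition~\ref{prop:compare} adapts the uniqueness argument of \cite{yates}. The elimination of the beamformers follows \cite{source}, and the use of projections and of the mean-square error (MSE) follows \cite{team,duality}. Our contribution is to apply the averaging argument to consecutive iterates of the nonlinear update (Proposition~\ref{prop:shrink}), which makes all the convergence results listed in the previous subsection unnecessary.

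\subsection{Summary of contributions and organization of the paper}
Section~\ref{sec:problem} states the two problems. Section~\ref{sec:solution} contains the entire proof and ends with Theorem~\ref{thm:main}. That theorem and the propositions before it recover the guarantees of \cite[Sec.~III]{source}, together with the geometric convergence and minimality properties reviewed in the appendix of \cite{source}. Beyond elementary analysis, we use only the projection theorem: every point of a Hilbert space has a unique nearest point in a given closed subspace, and the difference is orthogonal to that subspace. Section~\ref{sec:behavior}, which the proof does not need, derives three by-products:
\begin{itemize}
\item an explicit bound on the convergence factor;
\item a stopping rule for the max-min algorithm;
\item mean-square convergence of the beamformers.
\end{itemize}

\textit{Notation and mathematical preliminaries:}
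We write $\R_+$ and $\R_{++}$ for the nonnegative and the positive reals, $\e_k$ for the $k$th canonical vector, and $\E$ and $\Var$ for expectation and variance. Vector inequalities, including strict ones, hold in every coordinate. The symbol $\|\cdot\|$ denotes a fixed monotone norm on $\R^K$, so that $\zero\le\p\le\q$ implies $\|\p\|\le\|\q\|$. The complex Hilbert space of square-integrable random vectors in $\mathbb{C}^M$, identified up to almost sure equality, is $\set{H}^M$. Its inner product is $\langle\bm{x},\bm{y}\rangle:=\E[\bm{x}^\herm\bm{y}]$ and its norm is $\|\cdot\|_{\set{H}}$. A sequence converges \emph{geometrically} if its distance to the limit is $O(\rho^n)$ for some $\rho\in(0,1)$.

\section{Problem statement}\label{sec:problem}
We adopt the model of \cite{source}. The users $k\in\set{K}:=\{1,\ldots,K\}$ reach $M$ antennas through arbitrarily distributed channels $\h_k\in\set{H}^M$. For a deterministic power vector $\p\in\R_+^K$ and a nonzero beamformer $\bv\in\set{H}^M$, the UatF bound assigns to user $k$ the ratio
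\begin{multline}\label{eq:sinr}
\SINR_k(\bv,\p):=\\
\frac{p_k|\E[\h_k^\herm\bv]|^2}{p_k\Var(\h_k^\herm\bv)+\sum_{j\ne k}p_j\E[|\h_j^\herm\bv|^2]+\E[\|\bv\|_2^2]}.
\end{multline}
The second moments of $\h_j^\herm\bv$ may be infinite. We set $0\cdot\infty=0$, and we read \eqref{eq:sinr} as zero when its denominator is infinite.

\subsection{Long-term joint power control and beamforming design}
Fix $\gamma_1,\ldots,\gamma_K>0$, a budget $P>0$, and sets $\set{V}_k$ of admissible beamformers. The two problems are
\begin{equation}\label{eq:qos}
\text{minimize }\|\p\|\ \text{ s.t. }\ (\forall k\in\set{K})~\SINR_k(\bv_k,\p)\ge\gamma_k
\end{equation}
and
\begin{equation}\label{eq:maxmin}
\text{maximize }\min_{k\in\set{K}}\gamma_k^{-1}\SINR_k(\bv_k,\p)\ \text{ s.t. }\ \|\p\|\le P.
\end{equation}
In both, the variables are $\p\in\R_+^K$ and $\bv_k\in\set{V}_k\setminus\{\zero\}$ for $k\in\set{K}$. The cases of main interest in \cite{source} are the $\ell_1$ norm in \eqref{eq:qos} and the $\ell_\infty$ norm in \eqref{eq:maxmin}.

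\subsection{Information constraints}
The antennas form $L$ groups of size $N$, and the unit that controls group $l$ observes the CSI $S_l$. The set $\set{V}_k$ consists of all $\bv\in\set{H}^M$ whose $l$th block is $\sigma(S_l)$-measurable if unit $l$ serves user $k$, and is zero otherwise. It is a closed subspace of $\set{H}^M$. As in \cite{source}, we exclude users whose SINR is identically zero.

\begin{assumption}\label{ass}
For every $k\in\set{K}$, the set $\set{V}_k':=\{\bv\in\set{V}_k \mid \E[\h_k^\herm\bv]\ne0\}$ is nonempty.
\end{assumption}

This assumption is in force from now on. It implies that $\set{V}_k'$ has a bounded element. Indeed, take $\bv\in\set{V}_k'$ and set each block to zero on the event that its Euclidean norm exceeds $m$. The result lies in $\set{V}_k$, and by dominated convergence it lies in $\set{V}_k'$ for large $m$.

\section{Problem solution}\label{sec:solution}

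\subsection{Power control with implicit beamforming optimization}
For $\bv\in\set{V}_k'$, divide the denominator of \eqref{eq:sinr} by $|\E[\h_k^\herm\bv]|^2$ and write the result as $\mathbf{c}_k(\bv)^{\mathsf T}\p+d_k(\bv)$. Here $\mathbf{c}_k(\bv)\in[0,\infty]^K$ and $d_k(\bv)=\E[\|\bv\|_2^2]/|\E[\h_k^\herm\bv]|^2$. For $\p\in\R_+^K$, define
\begin{align*}
u_k(\p)&:=\sup_{\bv\in\set{V}_k\setminus\{\zero\}}\SINR_k(\bv,\p),\\
f_k(\p)&:=\inf_{\bv\in\set{V}_k'}\big(\mathbf{c}_k(\bv)^{\mathsf T}\p+d_k(\bv)\big),\\
T(\p)&:=(\gamma_1f_1(\p),\ldots,\gamma_Kf_K(\p)),\\
J(\p)&:=T(\p)-T(\zero).
\end{align*}
Thus $T(\zero)$ is the power needed against noise alone, and $J(\p)$ is the extra power needed because of interference.

\begin{proposition}\label{prop:key}
The mapping $T$ takes values in $\R_{++}^K$, and $u_k(\p)=p_k/f_k(\p)$. For all $\p,\q\in\R_+^K$ and $t\ge1$,
\begin{equation}\label{eq:key}
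\p\le t\q\ \Longrightarrow\ J(\p)\le tJ(\q).
\end{equation}
\end{proposition}
\begin{proof}
A bounded element of $\set{V}_k'$ shows that $f_k$ is finite, and the Cauchy--Schwarz inequality gives $d_k(\bv)\ge1/\E[\|\h_k\|_2^2]>0$. The formula for $u_k$ holds because beamformers outside $\set{V}_k'$ have zero SINR. If $\p\le t\q$, then every $\bv\in\set{V}_k'$ satisfies
\begin{align*}
t\big(\mathbf{c}_k(\bv)^{\mathsf T}\q+d_k(\bv)\big)&\ge\mathbf{c}_k(\bv)^{\mathsf T}\p+d_k(\bv)+(t-1)d_k(\bv)\\
&\ge f_k(\p)+(t-1)f_k(\zero).
\end{align*}
Taking the infimum over $\bv$ and rearranging gives \eqref{eq:key}.
\end{proof}

Since $T(\zero)>\zero$, it follows that, for $t\ge1$,
\begin{equation}\label{eq:scale}
\p\le t\q\ \Longrightarrow\ T(\p)\le tT(\q),\ \text{ strictly if } t>1.
\end{equation}
In particular, $T$ is monotone. It is also continuous on $\R_{++}^K$: given $t>1$, every $\p$ close enough to $\q>\zero$ satisfies $\q/t\le\p\le t\q$, and hence $T(\q)/t\le T(\p)\le tT(\q)$.

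\subsection{One convergence argument for both problems}
The central step is the following nonlinear version of \eqref{eq:average}. If the ratios $T_k(\p)/p_k$ lie in an interval that contains $\lambda$, then one update contracts this interval toward $\lambda$.

\begin{proposition}\label{prop:shrink}
Let $0<a\le\lambda\le b$ and $\rho\in[0,1)$. Suppose that $a\p\le T(\p)\le b\p$ and $J(\p)\le\rho T(\p)$. Then $\p^+:=T(\p)/\lambda$ satisfies $a^+\p^+\le T(\p^+)\le b^+\p^+$, where
\begin{equation*}
a^+:=\lambda-\rho(\lambda-a),\qquad b^+:=\lambda+\rho(b-\lambda).
\end{equation*}
\end{proposition}
\begin{proof}
We have $\p\le(\lambda/a)\p^+$ and $\p^+\le(b/\lambda)\p$, so \eqref{eq:key} gives $(a/\lambda)J(\p)\le J(\p^+)\le(b/\lambda)J(\p)$. Subtract $J(\p)$ and use $J(\p^+)-J(\p)=T(\p^+)-\lambda\p^+$ to obtain
\begin{equation*}
-\frac{\lambda-a}{\lambda}J(\p)\le T(\p^+)-\lambda\p^+\le\frac{b-\lambda}{\lambda}J(\p).
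\end{equation*}
Now insert $J(\p)\le\rho\lambda\p^+$ on both sides.
\end{proof}

We apply this step to the iteration
\begin{equation}\label{eq:iter}
\p_{n+1}=T(\p_n)/\lambda_n,\qquad\p_1\in\R_+^K,
\end{equation}
in two cases:
\begin{enumerate}[(a)]
\item $\lambda_n=1$, and $T(\q)\le\q$ for some $\q\in\R_+^K$;
\item $\lambda_n=\|T(\p_n)\|/P$.
\end{enumerate}

\begin{proposition}\label{prop:converge}
In both cases, $\lambda_n$ converges to some $\lambda^\star>0$, and $\p_n$ converges geometrically to some $\p^\star>\zero$ with $T(\p^\star)=\lambda^\star\p^\star$.
\end{proposition}
\begin{proof}
Discarding the first term if necessary, we may assume that $\p_1>\zero$, and in case (b) that $\|\p_n\|=P$ for all $n$. The sequence is bounded in case (a) too: since $\q>\zero$, some $t\ge1$ satisfies $\p_1\le t\q$, and \eqref{eq:scale} gives $\p_n\le t\q$ by induction. By monotonicity, $T(\p_n)$ is bounded. As $T(\zero)>\zero$, there is $\rho\in(0,1)$ such that $J(\p_n)\le\rho T(\p_n)$ for all $n$.

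Choose $0<a_1\le b_1$ such that
\begin{equation}\label{eq:bracket}
a_n\p_n\le T(\p_n)\le b_n\p_n\quad\text{and}\quad a_n\le\lambda_n\le b_n
\end{equation}
hold for $n=1$. Given \eqref{eq:bracket} at step $n$, Proposition~\ref{prop:shrink} provides an interval $[a_{n+1},b_{n+1}]\subseteq[a_n,b_n]$ that contains $\lambda_n$, has length $\rho(b_n-a_n)$, and satisfies the first half of \eqref{eq:bracket} at step $n+1$. The second half follows in case (a) from $\lambda_{n+1}=\lambda_n$, and in case (b) by taking norms in the first half. So \eqref{eq:bracket} holds for all $n$.

The nested intervals shrink to a point $\lambda^\star\ge a_1$, and $\lambda_n\to\lambda^\star$. Moreover, coordinate by coordinate,
\begin{equation*}
|\p_{n+1}-\p_n|=\frac{|T(\p_n)-\lambda_n\p_n|}{\lambda_n}\le\frac{b_n-a_n}{a_1}\,\p_n=O(\rho^n).
\end{equation*}
Summing the geometric series gives a limit $\p^\star$ with $\|\p_n-\p^\star\|=O(\rho^n)$. Since $\p^\star\ge T(\zero)/b_1>\zero$, the mapping $T$ is continuous at $\p^\star$, and we can pass to the limit in \eqref{eq:iter}.
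\end{proof}

Uniqueness and optimality both come from one comparison.

\begin{proposition}\label{prop:compare}
Let $\p,\q\in\R_+^K$ and $0<\mu\le\lambda$. If $T(\p)=\lambda\p$ and $T(\q)\le\mu\q$, then $\p\le\q$ and $\lambda\p\le\mu\q$.
\end{proposition}
\begin{proof}
Note that $\q>\zero$, and let $t:=\max_kp_k/q_k$. If $t>1$, then \eqref{eq:scale} gives $\lambda\p=T(\p)<tT(\q)\le\lambda t\q$, which fails at the maximizing coordinate. Hence $\p\le\q$, and therefore $\lambda\p=T(\p)\le T(\q)\le\mu\q$.
\end{proof}

\subsection{SINR maximization via orthogonal projection}
It remains to identify the beamformer that attains $u_k(\p)$. Let
\begin{equation*}
\z_{\p}(\bv):=(\sqrt{p_1}\,\h_1^\herm\bv,\ldots,\sqrt{p_K}\,\h_K^\herm\bv,\ \bv),
\end{equation*}
a random vector in $\mathbb{C}^{K+M}$. The MSE considered in \cite{source} is
\begin{equation*}
\MSE_k(\bv,\p):=\E\big[\|\z_{\p}(\bv)-\e_k\|_2^2\big].
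\end{equation*}
The MSE thus measures the distance from $\z_{\p}(\bv)$ to $\e_k$, while the SINR measures the angle between them. An orthogonal projection minimizes both.

\begin{proposition}\label{prop:mse}
For every $k\in\set{K}$ and $\p\in\R_+^K$, the function $\MSE_k(\cdot,\p)$ has a unique minimizer $\w_k(\p)$ in $\set{V}_k$, and the minimum equals $1/(1+u_k(\p))$. If $p_k>0$, then $\w_k(\p)\ne\zero$ and $\SINR_k(\w_k(\p),\p)=u_k(\p)$.
\end{proposition}
\begin{proof}
Write $\z:=\z_{\p}$. The subspace $\set{Z}:=\z(\set{V}_k)\cap\set{H}^{K+M}$ is closed, because $\set{V}_k$ is closed and mean-square convergence implies almost sure convergence along a subsequence. If $\z(\bv)\notin\set{Z}$, then $\bv$ has infinite MSE and zero SINR.

Let $\z(\w)$ be the projection of $\e_k$ onto $\set{Z}$. Since $\z$ is injective, $\w$ is the unique minimizer, and its MSE is $1-\|\z(\w)\|_{\set{H}}^2$. For nonzero $\z(\bv)\in\set{Z}$, we have
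\begin{align*}
\frac{\SINR_k(\bv,\p)}{1+\SINR_k(\bv,\p)}&=\frac{|\langle\e_k,\z(\bv)\rangle|^2}{\|\z(\bv)\|_{\set{H}}^2}\\
&=\frac{|\langle\z(\w),\z(\bv)\rangle|^2}{\|\z(\bv)\|_{\set{H}}^2}\le\|\z(\w)\|_{\set{H}}^2.
\end{align*}
If $\w\ne\zero$, equality holds at $\bv=\w$. If $\w=\zero$, every SINR is zero. In either case $u_k(\p)/(1+u_k(\p))=\|\z(\w)\|_{\set{H}}^2$, which gives the stated minimum. Finally, $p_k>0$ implies $u_k(\p)=p_k/f_k(\p)>0$, so $\w\ne\zero$.
\end{proof}

\subsection{The algorithms and their optimality}
The algorithms of \cite{source} start from any $\p>\zero$ and repeat the following steps.
\begin{itemize}
\item \textit{Algorithm 1:} compute the MMSE beamformers $\w_k(\p)$, and replace each $p_k$ by $\gamma_kp_k/\SINR_k(\w_k(\p),\p)$.
\item \textit{Algorithm 2:} do the same, and then rescale $\p$ to have norm $P$.
\end{itemize}
By Propositions~\ref{prop:key} and~\ref{prop:mse}, they iterate $T$ and $\tilde T(\p):=P\,T(\p)/\|T(\p)\|$, respectively. Write $\w(\p):=(\w_1(\p),\ldots,\w_K(\p))$.

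\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the following hold.
\begin{enumerate}[(i)]
\item If Problem~\eqref{eq:qos} is feasible, then $T$ has a unique fixed point $\p^\star$, and the iterates of $T$ converge to it geometrically from every point of $\R_+^K$. The pair $(\p^\star,\w(\p^\star))$ solves \eqref{eq:qos}, and every feasible power vector $\q$ satisfies $\q\ge\p^\star$. In particular, for the $\ell_1$ norm, $\p^\star$ is the only optimal power vector.
\item The mapping $\tilde T$ has a unique fixed point $\p^\star$, and the iterates of $\tilde T$ converge to it geometrically from every point of $\R_+^K$. The pair $(\p^\star,\w(\p^\star))$ solves \eqref{eq:maxmin} with value $P/\|T(\p^\star)\|$, and every optimal power vector $\q$ satisfies $\q\ge\p^\star$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mu>0$. By Propositions~\ref{prop:key} and~\ref{prop:mse}, a power vector $\q$ admits beamformers with $\SINR_k\ge\gamma_k/\mu$ for all $k$ if and only if $T(\q)\le\mu\q$, and in that case $\w(\q)$ is such a choice.

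(i) The feasible power vectors are those with $T(\q)\le\q$. By Proposition~\ref{prop:converge}, case (a), every sequence of iterates converges geometrically to a fixed point. By Proposition~\ref{prop:compare} with $\lambda=\mu=1$, any fixed point is the least feasible power vector. It is therefore unique and optimal.

(ii) By Proposition~\ref{prop:converge}, case (b), every sequence of iterates converges geometrically to a fixed point of $\tilde T$. Let $\p^\star$ be any fixed point. Then $\|\p^\star\|=P$ and $T(\p^\star)=\lambda^\star\p^\star$ with $\lambda^\star=\|T(\p^\star)\|/P$, so $(\p^\star,\w(\p^\star))$ has value $1/\lambda^\star$. Suppose that a feasible point with powers $\q$ has value $1/\mu\ge1/\lambda^\star$. Proposition~\ref{prop:compare} gives $\p^\star\le\q$ and $\lambda^\star P\le\mu\|\q\|\le\mu P$, so $\mu=\lambda^\star$. Thus $\p^\star$ is the least optimal power vector, and it is therefore the only fixed point.
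\end{proof}

\begin{remark}
The uniqueness of the optimal powers asserted in \cite[Proposition~3(i)]{source} should be read for a strictly monotone norm, such as the $\ell_1$ norm of the original problem. It can fail for the $\ell_\infty$ norm, as Section~\ref{ssec:example} shows. The minimality statement in Theorem~\ref{thm:main}(i) holds for every monotone norm.
\end{remark}

\section{Convergence behavior and a case study}\label{sec:behavior}
In this section, $(\p_n)$ is a run of Algorithm~1 on a feasible problem or a run of Algorithm~2, and $\p^\star$ is its limit.

\subsection{Convergence factor and stopping rule}
In the absence of all interference, including self-interference, user $k$ would reach the signal-to-noise ratio $p_k/f_k(\zero)$. The fraction of it that survives is $\eta_k(\p):=f_k(\zero)/f_k(\p)$, a long-term analogue of the multiuser efficiency \cite{verdu}. Let $\rho(\p):=1-\min_k\eta_k(\p)$.

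\begin{corollary}\label{cor:rate}
For both algorithms,
\begin{equation*}
\limsup_{n\to\infty}\|\p_n-\p^\star\|^{1/n}\le\rho(\p^\star).
\end{equation*}
Furthermore, for any $\p>\zero$ with $\|\p\|=P$, the optimal value of \eqref{eq:maxmin} lies between $\min_ku_k(\p)/\gamma_k$ and $\max_ku_k(\p)/\gamma_k$.
\end{corollary}
\begin{proof}
We have $J(\p_n)\le\rho(\p_n)T(\p_n)$ and $\rho(\p_n)\to\rho(\p^\star)$. After finitely many steps, the proof of Proposition~\ref{prop:converge} therefore applies with any $\rho\in(\rho(\p^\star),1)$. For the second claim, run that proof in case (b) from $\p_1=\p$, with $a_1$ and $b_1$ the smallest and largest of the ratios $\gamma_k/u_k(\p)$. It gives $\lambda^\star\in[a_1,b_1]$.
\end{proof}

Algorithm~2 can thus be stopped with a certified optimality gap once the weighted SINRs are close. For Algorithm~1, the bound on the factor is implicit in the local estimates of \cite{piotrowski}. For Algorithm~2, it gives a link between speed and interference suppression, of the kind asked for in \cite[Sec.~IV-C]{source}.

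\subsection{Convergence of the beamformers}
\begin{corollary}
For every $k\in\set{K}$, $\w_k(\p_n)\to\w_k(\p^\star)$ in mean square.
\end{corollary}
\begin{proof}
Write $\bv_n:=\w_k(\p_n)$ and $\bv^\star:=\w_k(\p^\star)$. The projection $\z_{\p_n}(\bv_n)$ has norm at most one, and $\z_{\p^\star}(\bv_n)$ is obtained by multiplying its entries by deterministic factors that tend to one. Hence $\MSE_k(\bv_n,\p^\star)-\MSE_k(\bv_n,\p_n)\to0$. Also,
\begin{equation*}
\MSE_k(\bv_n,\p_n)=\frac{1}{1+u_k(\p_n)}\to\MSE_k(\bv^\star,\p^\star).
\end{equation*}
By Pythagoras' theorem,
\begin{align*}
\|\bv_n-\bv^\star\|_{\set{H}}^2&\le\|\z_{\p^\star}(\bv_n)-\z_{\p^\star}(\bv^\star)\|_{\set{H}}^2\\
&=\MSE_k(\bv_n,\p^\star)-\MSE_k(\bv^\star,\p^\star),
\end{align*}
and the right-hand side tends to zero.
\end{proof}

\subsection{A two-user example}\label{ssec:example}
Take $K=L=2$, $N=1$, no CSI, and the $\ell_\infty$ norm. Let unit $k$ serve only user $k$, and let $\h_k=g_k\e_k$ with $\E[g_k]=1$ and $\Var(g_k)=\nu$. Then $f_k(\p)=\nu p_k+1$.

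With unit weights, Algorithm~2 has the fixed point $\p^\star=(P,P)$. For $0<x<P$, it maps $(P,x)$ to $(P,x^+)$ with
\begin{equation*}
P-x^+=\frac{\nu P}{\nu P+1}(P-x)=\rho(\p^\star)(P-x).
\end{equation*}
The bound in Corollary~\ref{cor:rate} is therefore attained.

With $\nu=0$ and $(\gamma_1,\gamma_2)=(1,2)$, every $(x,2)$ with $1\le x\le2$ is optimal for \eqref{eq:qos}. Algorithm~1 returns the least of these vectors.

\section{Conclusion and future directions}
The optimality and geometric convergence of both algorithms in \cite{source} follow from inequality \eqref{eq:key}, a shrinking interval, and an orthogonal projection. The convergence argument uses nothing about $T$ beyond \eqref{eq:key} and $T(\zero)>\zero$, so it applies to any power update with these two properties. It does not cover all standard interference mappings, for which \cite{yates,nuzman} remain the appropriate tools. A natural next question is whether the bracket \eqref{eq:bracket} remains useful when the expectations are estimated from fresh channel samples at each iteration.

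\end{document}
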